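# A short proof that non-acyclic cluster algebras of rank three differ from their upper cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Li and Mills proved that a non-acyclic skew-symmetric cluster algebra of rank three and geometric type is properly contained in its upper cluster algebra. We give a short proof, with no case analysis of degrees, whose only external input is the Laurent phenomenon. We also derive the two other theorems of their paper from one inclusion–exclusion identity, and we extend the rank three theorem to skew-symmetrizable matrices.

## 1. Introduction

### Notation

A seed of geometric type consists of algebraically independent elements $x_1,\dots,x_m$ and an integer $m\times n$ matrix $(b_{ij})$ whose top $n\times n$ block $B$ is sign-skew-symmetric. All seeds are assumed totally mutable. The *cluster* is $(x_1,\dots,x_n)$, and the coefficient ring is $R=\mathbb Z[x_{n+1}^{\pm1},\dots,x_m^{\pm1}]$. Write $[b]_+=\max(b,0)$.

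Mutation at $k\le n$ replaces $x_k$ by $x_k'$, where
$$x_kx_k'=M_k^++M_k^-,\qquad M_k^\pm=\prod_{i=1}^m x_i^{[\pm b_{ik}]_+}.$$
It negates row and column $k$ of the matrix, and adds $\tfrac12(|b_{ik}|b_{kj}+b_{ik}|b_{kj}|)$ to every other entry $b_{ij}$. A sequence of mutations is *reduced* if no two consecutive indices are equal. Since mutation is an involution, reduced sequences reach every seed.

The cluster algebra $\mathcal A$ is the $R$-algebra generated by the variables of all clusters. The upper cluster algebra $\mathcal U$ is the intersection of the Laurent rings $R[x_1^{\pm1},\dots,x_n^{\pm1}]$ of all clusters. The **Laurent phenomenon** [FZ, Theorem 3.1] states that $\mathcal A\subseteq\mathcal U$.

Draw an arrow $i\to j$ when $i,j\le n$ and $b_{ij}>0$. A seed is *acyclic* if this graph has no oriented cycle. The algebra $\mathcal A$ is *non-acyclic* if none of its seeds is acyclic.

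### The theorem and earlier work

The main theorem of Lee, Li and Mills is the following.

**Theorem 1** ([LLM, Theorem 1.3]). *If $\mathcal A$ is a non-acyclic skew-symmetric cluster algebra of rank three and geometric type, then $\mathcal A\ne\mathcal U$.*

Berenstein, Fomin and Zelevinsky had proved this for the Markov matrix [BFZ, Proposition 1.26]. The coefficient-free case with three equal weights follows from the work of Matherne and Muller [MM] and [BFZ, Theorem 1.24].

The only general proof I know is that of [LLM, §4]. It constructs an element $Y$ and then proceeds in two parts.

* To show $Y\in\mathcal U$, it expands $Y$ in the three neighbouring clusters. It then applies the theorem of [BFZ] identifying $\mathcal U$ with an upper bound, together with a total coprimality result from [MM].
* To show $Y\notin\mathcal A$, it uses a grading from [G, S1] and the classification of mutation-cyclic triples from [BBH], including the uniqueness of their minimal representatives. It ends with a degree estimate in five cases, the last of which splits again.

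### What is new

Section 2 proves Theorem 1 from the Laurent phenomenon alone. Two observations replace the machinery above.

1. A prime ideal containing two variables of one cluster contains every cluster variable. This gives $Y\in\mathcal U$ without expanding $Y$ in any other cluster.
2. Let $x_1$ have the least degree of all cluster variables, and let $x_1'$ have the least degree among its exchange partners. Then no cluster variable of degree below $\deg x_1'$ has a pole along $x_1=0$. This gives $Y\notin\mathcal A$ without the classification or the five cases.

I keep the grading strategy of [LLM] and the shape of their element $Y$, with a different rule for choosing the seed and indices. Inequality (3) below is the familiar Markov-type estimate (compare [BBH]). Testing exchange relations against prime ideals is in the spirit of [M1]. Everything needed is proved here.

The remaining sections are not used in the proof of Theorem 1. Section 3 gives a short proof of [LLM, Theorems 1.1 and 1.2], with a stronger conclusion for the first. Section 4 extends Theorem 1 to skew-symmetrizable matrices, an extension I have not found in the literature.

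## 2. Proof of Theorem 1

### Step 1. Degrees

By hypothesis, the graph of every seed is an oriented triangle. In any seed, and for $\{i,j,k\}=\{1,2,3\}$, put $d_k=|b_{ij}|>0$. The exchange relation at $k$ has the form
$$x_kx_k'=p\,x_i^{d_j}+q\,x_j^{d_i},\qquad p,q\in R^\times. \tag{1}$$
Mutation at $k$ reverses the two arrows at $k$. The result is again an oriented triangle, so the third arrow is reversed too. Hence $d_i,d_j$ are unchanged and $d_k$ becomes
$$d_k'=d_id_j-d_k>0. \tag{2}$$

Grade the Laurent ring of one cluster by $\deg x_i=d_i$ and $\deg R=0$. This graded domain contains $\mathcal U$. The right side of (1) is homogeneous of degree $d_id_j$. So (2) and induction on mutations show that *in every seed, $x_i$ is homogeneous of degree $d_i$*.

Every $d_i$ is at least $2$. Indeed, if $d_i=1$, then $d_j'=d_k-d_j$ and $d_k'=d_j-d_k$ could not both be positive.

Suppose that $x_j$ has maximal degree in its cluster and that we mutate at $k\ne j$. Then
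$$d_k'\ \ge\ 2d_j-d_k\ \ge\ d_j. \tag{3}$$
So the new variable has maximal degree in the new cluster. A reduced sequence next mutates at a different index, so (3) applies again. This proves:

> $(*)$ If a reduced sequence begins by exchanging a variable of minimal degree in its cluster, then the degrees of the successive new variables are weakly increasing.

### Step 2. The element $Y$

Among all seeds and all numberings of their three indices, **choose one with $d_1$ minimal and, subject to this, with $d_1'$ minimal.** In this seed, write
$$x_1x_1'=p\,x_2^{d_3}+q\,x_3^{d_2},\qquad x_2x_2'=r\,x_1^{d_3}+s\,x_3^{d_1},$$
with $p,q,r,s\in R^\times$. Since $d_2\ge d_1$, the element $h=qs^{-1}x_3^{d_2-d_1}$ lies in $\mathcal A$. Subtract $h$ times the second relation from the first, and divide by $x_1x_2$. This gives
$$Y:=\frac{x_1'+hr\,x_1^{d_3-1}}{x_2}=\frac{h\,x_2'+p\,x_2^{d_3-1}}{x_1}. \tag{4}$$
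In particular, $x_1Y$ and $x_2Y$ lie in $\mathcal A$.

### Step 3. $Y\in\mathcal U$

Let $L\supseteq\mathcal A$ be the Laurent ring of any cluster, and suppose that $Y\notin L$. Then the ideal $\{f\in L: fY\in L\}$ is proper, so it lies in a prime ideal $P$ of $L$. By (4), $P$ contains $x_1$ and $x_2$.

By (1), if $P$ contains two variables of a cluster, then it contains a power of the third, and hence the third itself. Adjacent clusters share two variables. Therefore $P$ contains every cluster variable. This is impossible, because the three cluster variables defining $L$ are units of $L$.

### Step 4. $Y\notin\mathcal A$

Let $\mathcal O\subset\mathbb Q(x_1,\dots,x_m)$ be the ring of fractions whose denominator is not divisible by $x_1$. It is a local ring with maximal ideal $x_1\mathcal O$, and it contains $R$. The exchange relation shows that $x_1'\notin\mathcal O$. Since $x_1'=x_2Y-hr\,x_1^{d_3-1}$, it follows that $Y\notin\mathcal O$.

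**Claim.** *Every cluster variable of degree less than $d_1'$ lies in $\mathcal O$.*

This is clear for $x_1,x_2,x_3$. Any other cluster variable $z$ is created by the last step of a reduced sequence starting at our seed.

Suppose that the index $1$ occurs in this sequence. Its first occurrence exchanges $x_1$, and by our choice of seed the resulting variable has degree at least $d_1'$. Since $x_1$ has minimal degree, $(*)$ applies from that step on and gives $\deg z\ge d_1'$.

So if $\deg z<d_1'$, the index $1$ never occurs. Every step then has the form
$$uu'=\alpha\, x_1^{a}+\beta\, w^{b},\qquad \alpha,\beta\in R^\times,\quad a>0,$$
where $\{x_1,u,w\}$ is the current cluster. If $u$ and $w$ are units of $\mathcal O$, then so is the right side, and hence so is $u'$. As $x_2$ and $x_3$ are units, $z$ is a unit of $\mathcal O$. This proves the claim.

Both terms in the first numerator of (4) have degree $d_2d_3-d_1=d_1'$. So $Y$ is homogeneous of degree $d_1'-d_2$. If $Y$ were in $\mathcal A$, it would be an $R$-linear combination of products of cluster variables, each product having degree $d_1'-d_2$. All cluster variables have positive degree, so every factor would have degree less than $d_1'$. The claim would give $Y\in\mathcal O$, a contradiction. ∎

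## 3. The other two theorems of Lee, Li and Mills

In this section the rank $n$ and the seed are arbitrary. Fix $\mathbf a\in\mathbb Z^n$. Form a directed graph on
$$V=\{(i,t): 1\le i\le n,\ 1\le t\le a_i\},$$
with an arrow $(i,t)\to(j,t)$ whenever both vertices exist and $b_{ij}>0$. For $v=(i,t)$, write $x_v,\ x_v',\ M_v^\pm$ for $x_i,\ x_i',\ M_i^\pm$. Call $S\subseteq V$ *closed* if no arrow goes from $S$ to $V\setminus S$.

Put $X=\prod_{i\le n}x_i^{[-a_i]_+}$ and define
$$\tilde x[\mathbf a]=X\sum_{S\text{ closed}}\ \prod_{v\in S}\frac{M_v^-}{x_v}\prod_{v\in V\setminus S}\frac{M_v^+}{x_v},
\qquad z[\mathbf a]=X\prod_{v\in V}x_v'.$$
The first formula is [LLM, Definition 3.1], with their $0$–$1$ sequences $(s_{i,t})$ read as the indicator function of $S$. The $z[\mathbf a]$ are the *standard monomials*: the monomials in $x_1,x_1',\dots,x_n,x_n'$ containing no product $x_ix_i'$.

**Theorem 2.**

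1. *For every seed and every $\mathbf a$, we have $\tilde x[\mathbf a]\in R[x_1,x_1',\dots,x_n,x_n']\subseteq\mathcal A\subseteq\mathcal U$.*
2. *If the seed is acyclic, the elements $\tilde x[\mathbf a]$, $\mathbf a\in\mathbb Z^n$, form an $R$-basis of $\mathcal A$.*

Part 1 strengthens [LLM, Theorem 1.1], which asserts membership in $\mathcal U$. Part 2 is [LLM, Theorem 1.2]. For part 2 we use, as [LLM] do, that the standard monomials of an acyclic seed form an $R$-basis of $\mathcal A$ [BFZ, Corollary 1.21].

*Proof.* For $S\subseteq V$, sum $(-1)^{|E|}$ over all sets $E$ of arrows going from $S$ to $V\setminus S$. The result is $1$ if $S$ is closed and $0$ otherwise. Insert this into the definition of $\tilde x[\mathbf a]$ and sum over $S$ first.

For a given $E$, let $T$ be its set of tails and $H$ its set of heads. The condition on $S$ is that it contains $T$ and avoids $H$. Every other vertex $v$ is unconstrained, and so contributes $(M_v^-+M_v^+)/x_v=x_v'$. Thus
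$$\tilde x[\mathbf a]=X\sum_{E:\ T\cap H=\varnothing}(-1)^{|E|}\,W_E\prod_{v\in V\setminus(T\cup H)}x_v',
\qquad W_E=\prod_{v\in T}\frac{M_v^-}{x_v}\prod_{v\in H}\frac{M_v^+}{x_v}. \tag{5}$$

Each $W_E$ is a monomial with nonnegative exponents. To see this, consider its factors with a fixed second coordinate $t$. Their denominators are distinct variables. Each of these variables divides one of their numerators, because an arrow $v\to w$ in $E$ gives $x_w\mid M_v^-$ and $x_v\mid M_w^+$. This proves part 1.

Let $F_N$ be the $R$-span of the monomials in the $x_i,x_i'$ having at most $N$ primed factors, with $F_{-1}=0$. The term $E=\varnothing$ of (5) is $z[\mathbf a]$, and every other term has fewer primed factors. Hence
$$\tilde x[\mathbf a]-z[\mathbf a]\in F_{|\mathbf a|-1},\qquad\text{where } |\mathbf a|=\sum_i[a_i]_+ .$$
Repeatedly replacing $x_ix_i'$ by $M_i^++M_i^-$ shows that $F_N$ is spanned by the $z[\mathbf b]$ with $|\mathbf b|\le N$.

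For an acyclic seed, the $R$-linear endomorphism $z[\mathbf a]\mapsto\tilde x[\mathbf a]$ of $\mathcal A=\bigcup_N F_N$ therefore has the form $1+\nu$ with $\nu(F_N)\subseteq F_{N-1}$. Since $\nu$ is locally nilpotent, $1+\nu$ is invertible. This proves part 2. ∎

Identity (5) is an explicit version of the triangular inversion in [LLM, §6.2]. When the graph on $V$ is a single oriented cycle, it is the cycle relation of Muller, Rajchgot and Zykoski [MRZ], which they also prove by inclusion–exclusion.

## 4. The skew-symmetrizable case

**Theorem 3.** *A skew-symmetrizable cluster algebra of rank three and geometric type equals its upper cluster algebra if and only if it has an acyclic seed.*

This answers [BFZ, Problem 1.25] for these algebras. For the numerical behaviour of such mutation classes, compare [S2].

*Proof.* Acyclic cluster algebras satisfy $\mathcal A=\mathcal U$ by [M2]. Assume that $\mathcal A$ is non-acyclic. We adapt Section 2.

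**Degrees.** In any seed put $c_{ij}=|b_{ij}|$, which is positive for $i\neq j$. As in Step 1, mutation at $k$ gives
$$x_kx_k'=p\,x_i^{c_{ik}}+q\,x_j^{c_{jk}},\qquad c_{ij}'=c_{ik}c_{kj}-c_{ij}.$$
Skew-symmetrizability gives $c_{12}c_{23}c_{31}=c_{21}c_{32}c_{13}$. So in one seed we can choose positive integers $d_1,d_2,d_3$ such that
$$d_ic_{ik}=d_jc_{jk}=:e_k\qquad\text{for all }\{i,j,k\}=\{1,2,3\}. \tag{6}$$
With $d_k'=e_k-d_k$, we have
$$d_ic_{ij}'=e_kc_{kj}-d_kc_{kj}=d_k'c_{kj}.$$
So $d_k'>0$, and (6) persists under mutation. Thus, for the resulting grading, every cluster variable $x_i$ is homogeneous of positive degree $d_i$, and $e_k=d_k+d_k'$. The same identity gives $c_{ij}'/c_{ij}=d_k'/d_k$. Hence a mutation with $d_k'\ge d_k$ decreases none of the numbers $d_i,c_{ij},e_i$.

**Monotonicity.** Start at a seed with $d_1+d_2+d_3$ minimal. There $e_k\ge2d_k$ for all $k$, so
$$c_{jk}c_{kj}=\frac{e_j}{d_j}\cdot\frac{e_k}{d_k}\ \ge\ 4\qquad(j\ne k). \tag{7}$$
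Every step of a reduced sequence from this seed has $d_k'\ge d_k$. This holds for the first step by minimality. If it holds up to and including a step at $k$, then the resulting seed still satisfies (7) and has $e_k\le2d_k$. So it has $e_j\ge2d_j$ for $j\neq k$, as the next step requires.

**The element $Y$.** We can number the indices of the starting seed so that $e_1\ge e_2$ and
$$\text{either}\quad c_{12},c_{13}\ge2\quad\text{or}\quad d_1=d_2. \tag{8}$$
Indeed, let $e_l$ be the smallest of $e_1,e_2,e_3$. If $c_{il}\ge2$ for some $i\ne l$, then $c_{ij}=e_j/d_i\ge c_{il}\geq 2$ for both $j\ne i$, and we rename $(i,l)$ as $(1,2)$. Otherwise both indices $i\neq l$ have $d_i=e_l$, and we name them $1,2$ so that $e_1\ge e_2$.

Now $c_{31}\ge c_{32}$. With $h=qs^{-1}x_3^{c_{31}-c_{32}}\in\mathcal A$, the elimination of Step 2 gives
$$Y=\frac{x_1'+hr\,x_1^{c_{12}-1}}{x_2}=\frac{h\,x_2'+p\,x_2^{c_{21}-1}}{x_1},$$
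which is homogeneous of degree $d_1'-d_2$. Step 3 applies unchanged, so $Y\in\mathcal U$. The argument of Step 4 gives $Y\notin\mathcal A$ once we prove the following bound.

**The bound.** *In a reduced sequence from the starting seed, every variable created at or after the first mutation at $1$ has degree greater than $d_1'-d_2$.*

By monotonicity, it suffices to treat the first such variable $z$ in each position $l$. Stars denote values just before $z$ is created, and unstarred symbols refer to the starting seed.

If $l=1$, then $\deg z=e_1^*-d_1\ge d_1'$. Now let $l\ne1$, so that $d_1^*\ge d_1'$. If $c_{1l}^*\ge2$, then
$$\deg z\ \ge\ e_l^*/2\ =\ c_{1l}^*d_1^*/2\ \ge\ d_1'.$$

If $c_{1l}^*=1$, then this entry has been $1$ throughout the sequence, so $d_1=d_2$ by (8). Just before the first mutation at $1$, position $l$ already held the variable of degree $d_l^*$, and its exchange relation had degree $d_1$ by (6). Hence $d_l^*<d_1=d_2$, and
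$$\deg z=d_1^*-d_l^*>d_1'-d_2. \qquad ∎$$
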